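\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Upper bounds for the expected number of faces\\ in random embeddings of simple graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campion Loth and Mohar conjectured that a uniformly random orientable embedding of a connected simple graph with $n$ vertices has at most $n/3+1$ faces on average, and they proved the bound $\pi^2n/6$. We prove the bound $3n/5+7/10$ for all such graphs. We prove the conjecture itself for graphs of maximum degree at most $3$, where it is sharp, and for graphs of minimum degree at least $21$. The general case remains open. The same method confirms the conjecture that a random non-orientable embedding of $K_n$ has at most $\ln n+\mathcal O(1)$ faces on average.
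\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices. A \emph{rotation system} on $G$ is a choice of a cyclic order of the edges around each vertex. It determines a cellular embedding of $G$ into an oriented surface, see \cite{MT}. To trace a \emph{face} of this embedding, one walks along an edge, turns into the next edge in the cyclic order at its endpoint, and repeats this until the walk closes up. We choose the cyclic orders independently and uniformly and write $F(G)$ for the number of faces. By Euler's formula, knowing $\E F(G)$ is equivalent to knowing the average genus of $G$.

We ask how large $\E F(G)$ can be for a given $n$. Triangles that are joined by bridges in a tree-like way have $n/3+1$ faces in every embedding. Campion Loth and Mohar \cite{CM} conjectured that no connected simple graph does better:
\begin{equation}\label{eq:conj}
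\E F(G)\le \frac n3+1 .
\end{equation}
The difficulty is that $F$ is neither monotone nor local. A new edge either splits a face or merges two faces, and rotations far away from the edge may decide which of the two happens. Moreover, $G$ may have about $n^2/2$ edges, while \eqref{eq:conj} allows only a third of a face per vertex.

The systematic study of random embeddings goes back to Stahl and to White, see \cite{Wh}. Exact formulas exist for a few families, such as bouquets of loops \cite{HZ} and multistars \cite{CHMMS1}. For general simple graphs, Stahl \cite{St91} proved $\E F(G)\le n\ln n$. A linear bound was conjectured in \cite{CHMMS1} and established in \cite{CM}, where the constant is $\pi^2/6\approx1.645$. This is the best general bound that we know of. Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal \cite{CHMMS2} showed that $\E F(K_n)$ is of order $\ln n$, and they conjectured the upper bound $\ln n+\mathcal O(1)$ for non-orientable embeddings of $K_n$.

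For maximum degree at most $3$, Chen, Gross and Rieper \cite{CGR} showed that the average genus is at least half of the maximum genus. Ulrigg \cite{Ul} recently studied the contributions of short and long faces in cubic graphs. Further bounds are due to Chen and Gao \cite{CG}. We have not been able to consult that paper and so cannot exclude some overlap with it, in particular for graphs of small degree.

In this paper we lower the general constant from $\pi^2/6$ to $3/5$ (Theorem \ref{thm:general}). We prove \eqref{eq:conj} when all degrees are small and when all degrees are large (Theorem \ref{thm:sharp}), and we prove the non-orientable conjecture (Theorem \ref{thm:twisted}).

Our approach is to delete the vertices one at a time and to charge each face to the first deleted vertex that it visits. An edge leading to a deleted vertex is kept as a pendant half-edge, which we call a \emph{mark}. A face that meets a mark has already been counted. The main observation is that a face at a neighbour $u$ of $v$ is at least as likely to step onto any given mark of $u$ as to step to $v$. In a simple graph there is only one edge from $u$ to $v$, so marks make returns to $v$ unlikely. Reversing all rotations turns this into a bound on the cost of deleting $v$ that is a sum over the neighbours of $v$. Deletion is then expensive only when many neighbours carry few marks, and in that case the new marks make the later deletions cheaper.

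Revealing rotations step by step along a face is due to Stahl \cite{St95}, and unpaired half-edges appear in the random processes of \cite{CM,CHMMS2}. Our accounting with weights is in the spirit of the greedy construction of spanning trees with many leaves \cite{KW}.

The method does not yield \eqref{eq:conj} for all graphs. By the computations reported in \cite{CHMMS2}, each of $K_4,\dots,K_7$ comes within $0.21$ of the conjectured bound. Our estimate uses only the immediate neighbours of a vertex, and for intermediate degrees it loses more than this.

Section \ref{sec:results} contains the precise definitions and statements. In Section \ref{sec:explore} we bound the cost of deleting one vertex, and in Section \ref{sec:weights} we sum these costs. Graphs of maximum degree at most $3$ are treated in Section \ref{sec:cubic}, and non-orientable embeddings in Section \ref{sec:twisted}. The appendix collects the elementary inequalities that we need.

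\section{Main results}\label{sec:results}

The \emph{darts at} $v\in V$ are the pairs $(v,u)$ with $u\sim v$, and we set $\iota(v,u):=(u,v)$. A rotation system is a permutation $\rho$ of all darts whose restriction $\rho_v$ to the darts at $v$ is a single cycle for every $v$. The faces are the cycles of $\rho\iota$, where $\iota$ is applied first. Throughout, the $\rho_v$ are independent and uniformly distributed. A graph with a single vertex has one face.

\begin{thrm}[General bound]\label{thm:general}
Every connected simple graph $G$ with $n$ vertices satisfies
\[
\E F(G)\le \frac{3n}{5}+\frac{7}{10}.
\]
\end{thrm}

Equivalently, the average genus of $G$ is at least $\frac12|E|-\frac45n+\frac{13}{20}$.

\begin{thrm}[The conjectured bound for small and for large degrees]\label{thm:sharp}
A connected simple graph $G$ with $n$ vertices satisfies $\E F(G)\le n/3+1$ in each of the following cases:
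\begin{enumerate}[label=\textnormal{(\textit{\roman*})}]
\item all degrees are at most $3$;
\item all degrees are at least $21$.
\end{enumerate}
\end{thrm}

Chains of triangles give equality in case (\textit{i}) whenever $3$ divides $n$. By Lemma \ref{lem:bridge} below, it is enough that each $2$-edge-connected component of $G$ satisfies (\textit{i}) or (\textit{ii}).

Embeddings into arbitrary surfaces are described by a rotation system together with a set of \emph{twisted} edges \cite{MT}. Let $\tilde F(G)$ be the number of faces when $\rho$ is uniform and each edge is twisted independently with probability $1/2$.

\begin{thrm}[Non-orientable embeddings of complete graphs]\label{thm:twisted}
For all $n\ge3$ we have $\E\tilde F(K_n)\le \ln n+2$.
\end{thrm}

The surface is orientable with probability $2^{-\binom{n-1}{2}}$. Hence the bound $\ln n+\mathcal O(1)$ also holds after conditioning on a non-orientable surface.

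\section{The exploration of a face}\label{sec:explore}

A \emph{marked graph} $(G,s)$ consists of a finite simple graph, not necessarily connected, and a function $s\colon V\to\mathbb N_0$. Each vertex $v$ receives $s(v)$ additional darts. They are called \emph{marks} and are fixed by $\iota$. Rotation systems and faces are defined as before, with the marks taking part in the rotations. Degrees count edges only. We say that a face \emph{visits} $v$ if it contains a dart at $v$, and that it is \emph{free} if it contains no mark. We set
\begin{align*}
\N(G,s)&:=\E(\text{number of free faces}),\\
C(v)&:=\E(\text{number of free faces that visit }v).
\end{align*}
Erasing a mark from its rotation erases it from its face and changes nothing else. This operation maps uniform rotations to uniform rotations. In particular, for connected $G$ and any $r\in V$,
\begin{equation}\label{eq:root}
\E F(G)=1+\N(G,\mathbf 1_{\{r\}}).
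\end{equation}

To \emph{delete} $v$ means to pass from $(G,s)$ to $(G-v,s')$, where $s'(u):=s(u)+\mathbf 1_{\{u\sim v\}}$. The following identity explains why we call $C(v)$ the cost of this deletion.

\begin{lem}\label{lem:delete}
For every vertex $v$ we have $\N(G,s)=C(v)+\N(G-v,s')$.
\end{lem}
\begin{proof}
Identify each dart $(u,v)$ with the new mark at $u$, and use the same rotations at all vertices other than $v$. A face of $(G,s)$ that contains some dart $(u,v)$ visits $v$ in its next step. So the free faces of $(G,s)$ that avoid $v$ are the cycles of $\rho\iota$ that consist only of darts of edges of $G-v$. These are the free faces of $(G-v,s')$.
\end{proof}

To estimate $C(v)$, we will add marks at $v$ one by one. Fix a vertex $v$ of degree $t\ge1$. Suppose that it carries $j\ge1$ ordinary marks and one further, distinguished mark $*$. For neighbours $w,u$ of $v$, let
\[
Q(w,u):=\mathbb P\big(*\text{ is the only mark of its face},\ \rho(*)=(v,w),\ \rho^{-1}(*)=(v,u)\big).
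\]

\begin{lem}\label{lem:Q}
The matrix $Q$ is symmetric and vanishes on the diagonal. With $d:=j+t$, every $w\sim v$ satisfies
\begin{align}
\sum_{u\sim v}(j+1)\big(s(u)+1\big)\,Q(w,u)&\le\frac1d,\label{eq:A}\\
\sum_{u\sim v}\big((d-1)s(u)+j\big)\,Q(w,u)&\le\frac1d.\label{eq:B}
\end{align}
\end{lem}
\begin{proof}
There are $d+1\ge3$ darts at $v$, so $\rho(*)\neq\rho^{-1}(*)$ and $Q(w,w)=0$. Next, $\rho^{-1}$ has the same law as $\rho$, and $\rho^{-1}\iota=\iota(\rho\iota)^{-1}\iota$. As sets, the faces of $\rho^{-1}$ are therefore the images under $\iota$ of the faces of $\rho$. Since $\iota$ fixes all marks, $Q$ is symmetric.

For the inequalities, we follow the sequence $a_0=*$, $a_{m+1}=\rho(\iota a_m)$ and stop at the first $m\geq1$ for which $a_m$ is a mark. This mark is $*$ if and only if $*$ is the only mark of its face. Every step reveals one new value of $\rho$. As long as a rotation $\rho_x$ is not completely revealed, its known values arrange the darts at $x$ into disjoint directed paths. We call them \emph{chains}, and we allow chains of one dart. Suppose that there are $k+1\ge2$ chains and that $b$ is the last dart of one of them. Then, given the past, $\rho(b)$ is uniform among the first darts of the $k$ other chains. Until we stop, each mark other than $*$ is a chain by itself.

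Fix $w$, and intersect all the following events with $\{\rho(*)=(v,w)\}$. The $i$-th \emph{excursion} starts if the $i$-th value revealed at $v$ is not a mark. It ends when we reach a mark or a dart of the form $(u,v)$. Define
\begin{itemize}
\item $A_i$ as the probability that the $i$-th excursion starts, so that $A_1=1/d$;
\item $R_i(u)$ as the probability that it ends at $(u,v)$;
\item $Q_i(u)$ as the probability that it ends at $(u,v)$ and that the next dart is $*$.
\end{itemize}
Then $Q(w,u)=\sum_iQ_i(u)$.

Whenever we reveal a value at a neighbour $u$ of $v$, each mark of $u$ is conditionally at least as likely as $(u,v)$. Summing over all steps, the $i$-th excursion ends at a mark of $u$ with probability at least $s(u)R_i(u)$. Consequently,
\begin{equation}\label{eq:return}
\sum_{u\sim v}\big(s(u)+1\big)R_i(u)\le A_i .
\end{equation}

When the $i$-th excursion has returned to $v$, exactly $i$ values of $\rho_v$ are known. The next value is thus uniform among $k_i:=d-i$ darts. These include the $j$ ordinary marks, and they may include $*$. It follows that $i\le t$, that $Q_t(u)=0$, and that
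\begin{equation}\label{eq:step}
Q_i(u)\le\frac{R_i(u)}{k_i},\qquad
A_{i+1}=\sum_{u\sim v}\Big[\Big(1-\frac j{k_i}\Big)R_i(u)-Q_i(u)\Big].
\end{equation}
Now let $1\le i\le t-1$, so that $k_i\ge j+1\ge2$. By \eqref{eq:return} and \eqref{eq:step},
\[
A_i-A_{i+1}\ge\sum_{u\sim v}\Big[\Big(s(u)+\frac j{k_i}\Big)R_i(u)+Q_i(u)\Big]
\ge\sum_{u\sim v}\big(s(u)(j+1)+j+1\big)Q_i(u).
\]
Summation over $i$ gives \eqref{eq:A}. Since $k_{i+1}=k_i-1$, the same relations yield
\begin{align*}
\frac{A_i}{k_i}-\frac{A_{i+1}}{k_{i+1}}
&\ge\sum_{u\sim v}\Big[s(u)\frac{R_i(u)}{k_i}+\frac1{k_i-1}\Big((j-1)\frac{R_i(u)}{k_i}+Q_i(u)\Big)\Big]\\
&\ge\sum_{u\sim v}\Big(s(u)+\frac j{d-1}\Big)Q_i(u).
\end{align*}
The left-hand sides add up to at most $A_1/k_1=1/(d(d-1))$, which gives \eqref{eq:B}.
\end{proof}

For integers $p,t\ge1$ we define
\begin{equation}\label{eq:L}
L(p,t):=\sum_{j\ge p}\frac{t}{(j+t)(j+1)},\qquad
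B_{p,t}(\sigma):=\begin{cases}\displaystyle\sum_{k=p}^{p+t-1}\frac1k&\text{if }\sigma=0,\\[3mm]
\dfrac{t}{(p+t)\sigma}&\text{if }\sigma\ge1.\end{cases}
\end{equation}

\begin{prop}[Cost of a deletion]\label{prop:cost}
Let $v$ have degree $t$ and carry $p:=s(v)\ge1$ marks. If $t\le1$, then $C(v)=0$. For $t\ge1$, the following bounds hold.
\begin{enumerate}[label=\textnormal{(\textit{\alph*})}]
\item $\displaystyle C(v)\le\frac1t\sum_{u\sim v}\frac{L(p,t)}{s(u)+1}$.
\item If $s(u)\le p$ for all $u\sim v$, then $\displaystyle C(v)\le\frac1t\sum_{u\sim v}B_{p,t}(s(u))$.
\item If $p=1$, $t=2$ and some neighbour of $v$ is marked, then $C(v)\le\frac12$.
\end{enumerate}
\end{prop}
\begin{proof}
The case $t=0$ is clear, so let $t\geq1$. Insert new marks into $\rho_v$ one after another, each into a uniformly chosen gap. The rotation stays uniform. An insertion lowers the number of free faces visiting $v$ by one if the new mark is the only mark of its face, and otherwise leaves this number unchanged. A given gap is never chosen with probability $\prod_{j\ge p}(1-\frac1{j+t})=0$, so eventually no free face visits $v$. Therefore
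\[
C(v)=\sum_{j\ge p}P_j,\qquad P_j:=\sum_{w,u}Q(w,u),
\]
where $Q$ is taken with $j$ ordinary marks at $v$. For $t=1$ we have $Q=0$ by Lemma \ref{lem:Q}.

Suppose that positive numbers $y_u$ satisfy $\sum_uy_uQ(w,u)\le1/(j+t)$ for all $w$. By the symmetry of $Q$,
\[
P_j\le\sum_{w,u}\frac12\Big(\frac{y_u}{y_w}+\frac{y_w}{y_u}\Big)Q(w,u)
=\sum_w\frac1{y_w}\sum_uy_uQ(w,u)\le\frac1{j+t}\sum_{w\sim v}\frac1{y_w}.
\]
The weights from \eqref{eq:A} now give (\textit{a}). With the weights from \eqref{eq:B}, a neighbour with $\sigma$ marks contributes
\[
\sum_{j\ge p}\frac1{(j+t)\big((j+t-1)\sigma+j\big)}
\]
to the bound on $C(v)$. For $\sigma=0$, this sum equals $B_{p,t}(0)/t$. For $1\le\sigma\le p$, we use $\frac j{j+t-1}\ge\frac p{p+t-1}$ and $\sum_{j\ge p}\frac1{(j+t)(j+t-1)}=\frac1{p+t-1}$. The sum is then at most $\frac1{(p+t-1)\sigma+p}\le\frac1{(p+t)\sigma}$, which proves (\textit{b}).

In (\textit{c}), let $u$ be a marked neighbour and $w$ the other one. By \eqref{eq:A}, we have $P_j=2Q(w,u)\le\frac1{(j+1)(j+2)}$. These bounds add up to $\frac12$.
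\end{proof}

We also need a bound that applies to unmarked vertices.

\begin{lem}\label{lem:all}
Let $x$ be a vertex of degree $t\ge1$ in a marked graph. The expected number of faces that visit $x$, free or not, is at most $1+L(1,t)$. For $t=3$ it is at most $2$.
\end{lem}
\begin{proof}
Erasing marks does not change the number in question, so we may choose $s$ as we like. For $s=\mathbf 1_{\{x\}}$, all faces visiting $x$ except one are free. The first claim thus follows from Proposition \ref{prop:cost}(\textit{a}).

For $t=3$, take $s=0$ and fix all rotations except $\rho_x$. Let $\alpha(x,w):=(x,u)$ if the facial walk starting with $(x,w)$ first returns to $x$ along $(u,x)$. Then $\alpha$ is a permutation of three darts that does not depend on $\rho_x$, and the faces visiting $x$ correspond to the cycles of $\rho_x\alpha$. If $\alpha$ is odd, both choices of $\rho_x$ give two cycles. If $\alpha$ is even, each choice gives one or three cycles, and at most one choice gives three.
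\end{proof}

\section{Elimination of vertices}\label{sec:weights}

We call a marked graph \emph{rooted} if each of its components contains a mark. Deleting a vertex preserves this property. It also preserves $\deg(u)+s(u)$ at every remaining vertex $u$.

For a non-increasing function $\varphi\colon\mathbb N_0\to[0,\infty)$, the \emph{weight} of $(G,s)$ is $\sum_v\varphi(s(v))$. Put $\Delta(\sigma):=\varphi(\sigma)-\varphi(\sigma+1)$. Deleting $v$ lowers the weight by
\[
D(v):=\varphi(s(v))+\sum_{u\sim v}\Delta(s(u)).
\]
Suppose that all vertices can be deleted in stages, such that the cost of each stage is at most its loss of weight. Then Lemma \ref{lem:delete} shows that $\N(G,s)$ is at most the initial weight. For the initial marking $\mathbf 1_{\{r\}}$, equation \eqref{eq:root} turns this into
\begin{equation}\label{eq:weight}
\E F(G)\le1+\varphi(1)+(n-1)\varphi(0).
\end{equation}

Let $v$ have degree $t\ge1$ and carry the maximal number $p\ge1$ of marks. By Proposition \ref{prop:cost} and averaging over the neighbours of $v$, either of the following conditions implies $C(v)\le D(v)$:
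\begin{align}
\frac{L(p,t)}{\sigma+1}&\le\varphi(p)+t\Delta(\sigma)\qquad\text{for all }0\le\sigma\le p,\label{eq:condA}\\
B_{p,t}(\sigma)&\le\varphi(p)+t\Delta(\sigma)\qquad\text{for all }0\le\sigma\le p.\label{eq:condB}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We choose
\[
\varphi(0):=\frac35,\qquad\varphi(\sigma):=\frac3{10\sigma}\quad(\sigma\ge1).
\]
Thus $\Delta(0)=\frac3{10}$ and $\Delta(\sigma)=\frac3{10\sigma(\sigma+1)}$ for $\sigma\ge1$, and \eqref{eq:weight} is the asserted bound. It remains to find a suitable stage in every nonempty rooted marked graph. Let $v$ carry the maximal number $p\ge1$ of marks, and let $t$ be its degree. If $t\le1$, we delete $v$ at no cost. So assume $t\ge2$.

\emph{Case $p\ge3$.} We check \eqref{eq:condB}. For $\sigma\ge1$, this is Lemma \ref{lem:ineq}(\textit{c}). For $\sigma=0$, the inequality $\frac7{10p}\le\frac14$ gives
\[
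B_{p,t}(0)\le\frac1p+\frac{t-1}4\le\frac3{10p}+\frac{3t}{10}.
\]

\emph{Case $p=2$.} For $\sigma=0,1,2$, condition \eqref{eq:condA} asks that $L(2,t)$ be at most $\frac3{20}(2t+1)$, $\frac3{20}(2t+2)$ and $\frac3{20}(t+3)$, respectively. As $t\ge2$, all three bounds follow from Lemma \ref{lem:ineq}(\textit{b}).

\emph{Case $p=1$.} If $v$ has $k$ unmarked neighbours, then
\[
D(v)=\frac3{20}(t+k+2),\qquad C(v)\le\frac{t+k}{2t}\,L(1,t),
\]
by Proposition \ref{prop:cost}(\textit{a}). We distinguish three ranges of $t$.
\begin{itemize}
\item For $t\ge4$, Lemma \ref{lem:ineq}(\textit{a}) and $k\le t$ give $C(v)\le\frac3{20}(t+k)(1+\frac1t)\le D(v)$.
\item For $t=3$, we have $L(1,3)=\frac54$. This gives $C(v)\le\frac58\le\frac34=D(v)$ if $k=0$, and $C(v)\le\frac56\le\frac9{10}=D(v)$ if $k=1$. If $k\ge2$, then $D(v)\ge\frac{21}{20}$, while $C(v)\le1$ by Lemma \ref{lem:all}, because one face visiting $v$ contains its mark.
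\item For $t=2$ and $k\le1$, Proposition \ref{prop:cost}(\textit{c}) gives $C(v)\le\frac12\le D(v)$.
\end{itemize}

Hence a single deletion is a suitable stage, unless \emph{every} marked vertex has one mark, degree $2$ and two unmarked neighbours. In this remaining situation, let $x$ be a neighbour of a marked vertex $v$, and let $t'$ be the degree of $x$. There are only three darts at $v$, so its mark is next to $(v,x)$ in $\rho_v$. The face of this mark therefore visits $x$. Lemmas \ref{lem:all} and \ref{lem:ineq}(\textit{a}) yield
\[
C(x)\le L(1,t')\le\frac12+\frac{t'}4 .
\]
We delete $x$, and then all neighbours of $x$ that were marked before. The latter now have degree $1$ and cost nothing. In this stage $x$ loses weight $\frac35$, each of its neighbours loses at least $\frac3{10}$, and no vertex gains weight. The total loss is at least $\frac35+\frac3{10}t'\ge C(x)$.
\end{proof}

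\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
This time we choose $\varphi(0):=\frac13$ and
\[
\varphi(\sigma):=\frac3{10\sigma}\quad(\sigma\ge6),\qquad
\varphi(\sigma):=\varphi(\sigma+1)+\frac1{21\sigma}\quad(1\le\sigma\le5).
\]
Then $\varphi(1)=\frac1{20}+\frac{137}{1260}=\frac{10}{63}$ and $\Delta(0)=\frac{11}{63}$, so \eqref{eq:weight} implies the claim. We always delete a vertex with the maximal number $p$ of marks. Its degree $t$ satisfies $p+t\ge21$, and it suffices to check \eqref{eq:condB} for $t\geq 1$.

For $\sigma\ge6$, we use Lemma \ref{lem:ineq}(\textit{c}). For $1\le\sigma\le5$, we have $B_{p,t}(\sigma)\le\frac t{21\sigma}=t\Delta(\sigma)$. For $\sigma=0$, we need
\[
\sum_{k=p}^{p+t-1}\Big(\frac1k-\frac{11}{63}\Big)\le\varphi(p).
\]
The summands are positive exactly for $k\le5$. This settles $p\ge6$, and for $p\le5$ it allows us to replace the upper limit by $20$. For $p=1$, the resulting sum is less than $\frac{18}5-\frac{220}{63}<\frac{10}{63}$. For $2\le p\le5$, it is smaller than this by at least $\frac{52}{63}$, and hence negative.
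\end{proof}

\section{Reduction to bridgeless graphs}\label{sec:cubic}

For small degrees, \eqref{eq:conj} leaves no room for any loss. We therefore first remove the bridges, which occur in the extremal examples. The following fact is classical, see \cite{GF}.

\begin{lem}\label{lem:bridge}
If removing a bridge splits $G$ into $G_1$ and $G_2$, then
\[
\E F(G)-1=\big(\E F(G_1)-1\big)+\big(\E F(G_2)-1\big).
\]
\end{lem}
\begin{proof}
Regard the two darts of the bridge as marks of $G_1$ and $G_2$. They then lie in different faces. Restoring the bridge multiplies $\rho\iota$ by the transposition of these darts, which merges the two faces.
\end{proof}

We call a marked graph $(H,s)$ \emph{admissible} if it has the following two properties:
\begin{itemize}
\item $\deg(v)+s(v)\le3$ for every vertex $v$;
\item for every nonempty vertex set $U$, the number of edges leaving $U$ plus the number of marks in $U$ is at least $2$.
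\end{itemize}
Deleting a vertex preserves admissibility. In this section we use the weight $W:=\sum_v\max\{2-s(v),0\}$.

\begin{prop}\label{prop:cubic}
Every admissible marked graph satisfies $6\,\N(H,s)\le\max\{W-1,0\}$.
\end{prop}
\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. A vertex of degree at most $1$ is marked by admissibility, so it can be deleted at no cost. If an unmarked vertex of degree $2$ has non-adjacent neighbours, we remove it and join these neighbours by an edge. This preserves simplicity, admissibility and $\N$. Neither operation increases $W$, so we may assume that neither is available. Every marked vertex then has degree $2$, one mark and weight $1$.

\emph{Suppose that a marked vertex $v$ has a marked neighbour.} Deleting $v$ lowers $W$ by $3$, and it costs at most $\frac12$ by Proposition \ref{prop:cost}(\textit{c}). If $W\ge4$, induction gives $6\N\le3+(W-4)$, as required. If $W=3$, then $H$ is a triangle with three marks. Each of its two faces is free with probability $\frac18$, so $6\N=\frac32\le2$.

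\emph{Suppose that no two marked vertices are adjacent.} Let $v$ be a marked vertex with neighbours $x$ and $y$. If both had degree $2$, they would be adjacent, since the second operation above is not available. Then $\{v,x,y\}$ would be a component with only one mark, contrary to admissibility. So we may assume that $x$ has degree $3$.

As in the proof of Theorem \ref{thm:general}, the face of the mark of $v$ visits $x$. Thus $C(x)\le1$ by Lemma \ref{lem:all}. Deleting $x$ lowers $W$ by $2+3$. Afterwards $v$ has degree $1$ and $y$ has at most one mark, so deleting $v$ costs nothing and lowers $W$ by $1$. If $W\ge7$, induction gives $6\N\le6+(W-7)$, as required.

If $W=6$, then $H$ consists of $x,y,v$ and one more marked vertex $z$, and its edges are $xy,xv,vy,xz,zy$. This graph has one face or three faces, each with probability $\frac12$. In the first case no face is free. In the second case the two marks share a face with probability $\frac14$. Hence $\N=\frac12\cdot\frac54$ and $6\N\le5$.
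\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
By Lemma \ref{lem:bridge}, we may assume that $G$ has no bridge. The claim is clear for a single vertex and for a cycle. Otherwise $G$ has a vertex $r$ of degree $3$, and $n\ge4$.

We start without marks and delete $r$. By Lemma \ref{lem:all}, this costs at most $2$. The resulting marked graph is admissible because $G$ is connected and bridgeless. Its weight is $2(n-1)-3$. Lemma \ref{lem:delete} and Proposition \ref{prop:cubic} give
\[
\E F(G)\le2+\frac{2n-6}6=\frac n3+1.\qedhere
\]
\end{proof}

\section{Twisted edges}\label{sec:twisted}

To describe faces in the presence of twists, give every dart $a$ two \emph{sides} $a^+$ and $a^-$. The \emph{corner matching} pairs $a^+$ with $\rho(a)^-$. The \emph{edge matching} pairs $a^\pm$ with $(\iota a)^\pm$ if $a$ belongs to a twisted edge, and with $(\iota a)^\mp$ otherwise. The faces are the cycles in the union of these two matchings.

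We can generate the random twists by exchanging the names of the two sides of each dart independently with probability $\frac12$. After this renaming, the edge matching is the fixed one without twists. The corner matchings at different vertices are independent. By symmetry, each is uniform among the matchings that form a single cycle together with the pairs $\{a^+,a^-\}$ at its vertex.

Equation \eqref{eq:root} and Lemma \ref{lem:delete} hold in this model, with the same proofs. So does the identity $C(v)=\sum_{j\ge p}P_j$, where $P_j$ is the probability that $*$ is the only mark of its face. For this, each new mark is inserted into a uniform corner with a uniform orientation.

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Let $v$ have degree $t\geq1$, and let all of its neighbours carry exactly $\sigma$ marks. We explore the face from $*^+$ as in Lemma \ref{lem:Q}, again with $d=j+t$ and $k_i=d-i$. Every chain now has two unmatched sides. When there are $k+1\geq2$ chains, the next side is uniform among the $2k$ unmatched sides of the other chains.

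Let $A_i$, $R_i$ and $Q_i$ be the probabilities that the $i$-th excursion starts, that it returns to $v$, and that it returns and is followed by $*^-$, respectively. We do not prescribe the first edge, so $A_1=t/d$. At a neighbour $u$, at most two of the possible next sides lead to $v$, while $2\sigma$ of them belong to marks. At $v$, there are $2k_i$ possible next sides. Of these, $2j$ belong to ordinary marks and at most one belongs to $*$. Therefore $i\le t$, $Q_t=0$ and
\[
(\sigma+1)R_i\le A_i,\qquad Q_i\le\frac{R_i}{2k_i},\qquad A_{i+1}\le\Big(1-\frac j{k_i}\Big)R_i .
\]
For $i<t$, this implies $A_i-A_{i+1}\ge2jQ_i$ and $A_i/k_i-A_{i+1}/k_{i+1}\ge2\sigma Q_i$. Summing over $i$, we obtain
\[
P_j\le\frac t{2j(j+t)},\qquad\text{and for }\sigma\ge1\text{ also}\qquad P_j\le\frac t{2\sigma(j+t)(j+t-1)}.
\]
Hence a marked vertex $v$ satisfies $C(v)\le\frac12\sum_{k=1}^t\frac1k$, and $C(v)\le\frac1{2\sigma}$ if $\sigma\ge1$.

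Now put one mark on a vertex of $K_n$, delete this vertex, and then delete the others. After $\sigma\geq1$ deletions, every remaining vertex carries $\sigma$ marks. Thus
\[
\E\tilde F(K_n)\le1+\frac12\sum_{k=1}^{n-1}\frac1k+\sum_{\sigma=1}^{n-2}\frac1{2\sigma}\le\ln n+2.\qedhere
\]
\end{proof}

\appendix
\section{Elementary inequalities}

\begin{lem}\label{lem:ineq}
Let $p,t,\sigma\ge1$ be integers, and let $L$ and $B_{p,t}$ be given by \eqref{eq:L}.
\begin{enumerate}[label=\textnormal{(\textit{\alph*})}]
\item $L(1,t)\le\frac14(t+2)$. If $t\ge4$, then also $L(1,t)\le\frac3{10}(t+1)$.
\item If $t\ge2$, then $L(2,t)\le\frac3{20}(t+3)$.
\item If $\sigma\ge2$ or $p\ge3$, then $\displaystyle B_{p,t}(\sigma)\le\frac3{10}\Big(\frac1p+\frac t{\sigma(\sigma+1)}\Big)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\ge2$, partial fractions give $L(p,t)=\frac t{t-1}\sum_{k=p+1}^{p+t-1}\frac1k$. In particular,
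\begin{gather*}
L(1,2)=1,\qquad L(1,3)=\tfrac54,\\
L(2,2)=\tfrac23,\qquad L(2,3)=\tfrac78,\qquad L(2,4)=\tfrac{47}{45},\qquad L(2,5)=\tfrac{19}{16}.
\end{gather*}
Each summand in the definition of $L(p,t)$ is concave in $t$. At integer points, $L(1,\cdot)$ is thus bounded by the line through its values at $2$ and $3$, which is $\frac14(t+2)$. For $t\ge4$, this is at most $\frac3{10}(t+1)$, and (\textit{a}) follows.

The listed values prove (\textit{b}) for $t\le5$. For larger $t$, we use concavity and $L(2,5)-L(2,4)=\frac{103}{720}<\frac3{20}$.

Multiplying by $\sigma(p+t)/t$ shows that (\textit{c}) is equivalent to $f(p)+f(t)\ge\frac{10}3$, where
\[
f(m):=\frac\sigma m+\frac m{\sigma+1}=\frac{2\sigma+1}{\sigma+1}+\frac{(m-\sigma)(m-\sigma-1)}{m(\sigma+1)}.
\]
The last term is nonnegative for integers $m\ge1$. For $\sigma\ge2$, we therefore have $f(p),f(t)\ge\frac53$. For $\sigma=1$ and $p\ge3$, we have $f(t)\ge\frac32$ and $f(p)\ge\frac{11}6$.
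\end{proof}

\end{document}
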